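\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\Hen}{\mathcal{H}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}

\title{Exact defect density of driven charge-density waves
near the Peierls transition}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the Swift-Hohenberg model of a driven two-dimensional
charge-density wave with dense random impurities, in the limit where
the distance from the Peierls transition and the variance of the
pinning potential vanish in proportion. We obtain the depinning
threshold $E_c$, the sliding fraction of the sample, and the
dislocation density at every drive $E>0$, with rigorous control of the
errors. We prove that the density rises strictly up to $E_c$, has a
cusp there, and falls strictly beyond it. For small $E_c$ its ratio to
the peak value is $E/E_c$ below threshold and
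$(E/E_c)\exp[-2(E/E_c-1)]$ above.
\end{abstract}

\maketitle

A periodic medium pulled through quenched disorder is often most
disordered near the drive at which it starts to move, and recovers its
order at higher speed. This is seen in flux lattices, colloids, and
charge-density waves (CDWs) \cite{reviews}. In NbSe$_3$, for example,
the transverse x-ray profile of the CDW broadens on the approach to
depinning and narrows again at larger currents \cite{gao}.

A CDW is described by a complex order parameter whose phase locates the
crests of the electron density. Its dislocations are the points where
the amplitude vanishes and the phase winds. They are excluded from
phase-only models, for which depinning is well understood
\cite{elastic}, but which develop unbounded strains in large samples
\cite{coppersmith}.

The question is therefore how the dislocation density $n_D$ depends on
the drive $E$ when the amplitude is free. Karttunen, Haataja, Elder, and
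Grant \cite{kheg} introduced a driven Swift-Hohenberg equation to study
this. Their simulations showed that $n_D$ rises, peaks near depinning,
and then falls. They proposed the tail $n_D\sim\exp(-E^2)$, but could
not test it in detail. Analytical work with phase slips has relied on
mean-field couplings \cite{meanfield}, or on effective temperatures,
scaling, and renormalization in the moving state
\cite{kv,bf,moving}. To our knowledge, the curve $n_D(E)$ has not been
derived across depinning for a finite-dimensional model of a CDW.

Here we derive it for the model of Ref.~\cite{kheg} near the Peierls
transition. We show that the condensate separates into a static random
background and a sliding wave, which exists only above an explicit
threshold $E_c$. This gives a formula for $n_D(E)$, and we prove that
its only maximum is exactly at $E_c$. The formula yields the proposed
$\exp(-E^2)$ tail with its coefficient, and shows that for small $E_c$
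a simple exponential decay comes first. It is also a lower bound for
every history of the sample. Finally, we find the part of the sample
that slides, and hence the drift velocity. No closure approximation is
made.

With the wavenumber set to unity, the equation of motion is
\begin{gather}
\partial_t\psi+E\,\partial_x\psi=(\epsilon-\Lop)\psi-\psi^3+V(\vec r),
\label{model}\\
\Lop=(1+\partial_x^2)^2-4\partial_y^2 ,\nonumber
\end{gather}
where $\epsilon>0$ is the reduced distance from the transition. The
symbol of $\Lop$ is $\lambda(\vec k)=(1-k_x^2)^2+4k_y^2$. The sample is
a periodic square whose side $L\ge\epsilon^{-1/2}$ is a multiple of
$2\pi$. The impurities are dense, as for concentration $c=1$ in
Ref.~\cite{kheg}: $V$ is static centered Gaussian noise with
\[
\overline{V(\vec r)V(\vec r\,')}=\epsilon D\,\delta(\vec r-\vec r\,').
\]
We fix $E,D>0$ and let $\epsilon\to0$. An overbar denotes a disorder
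average and $\langle\cdots\rangle$ a spatial average. We write
$\|f\|_p=\langle|f|^p\rangle^{1/p}$, $\|f\|=\|f\|_2$,
$z_+=\max(z,0)$, and $\int_k=\int d^2k/(2\pi)^2$. Constants $C$ do not
depend on $\epsilon$, $L$, $t$, or the sample.

The background is the static Gaussian field
$u=\epsilon^{-1/2}(E\partial_x+\Lop)^{-1}V$. Its spectrum and its
variance in the infinite plane are
\begin{equation}
S(\vec k)=\frac{D}{E^2k_x^2+\lambda^2},\qquad \sigma^2=\int_kS .
\end{equation}
As $E$ increases, $\sigma^2$ decreases strictly from $\infty$ to $0$.
We define the threshold $E_c$ and the sliding amplitude $a$ by
\begin{equation}
3\sigma^2(E_c)=1,\qquad a^2=(\tfrac13-\sigma^2)_+ .
\label{threshold}
\end{equation}

To locate dislocations we demodulate $\psi$, as is done with images of
periodic structures \cite{hytch}. Let $\vec q=\vec k-\hat x$, and let
$K$ be the filter with symbol $\hat K=\chi(|\vec q|/\Lambda)$. Here
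$0\le\chi\le1$ is smooth, equals $1$ near $0$, and vanishes beyond $1$.
The width $\Lambda$ is any fixed positive number below a constant
$\Lambda_0<1/2$ that depends only on $\chi$. Dislocations are the zeros
of the complex order parameter $\Psi=\epsilon^{-1/2}K\psi$. At
resolution $b$, their density $n_b$ is the fraction of the area lying
within distance $b$ of a zero, divided by $\pi b^2$. We set
$n_D=\lim_{b\to0}\lim_{\epsilon\to0}n_b$.

The filtered background $U=Ku$ has variance $m=\int_k\hat K^2S$. With
the spectral average $[h]=m^{-1}\int_kh\hat K^2S$, put
\begin{gather*}
q_0=[q_x],\quad \gamma_x=[(q_x-q_0)^2],\quad \gamma_y=[q_y^2],\\
\beta=q_0^2/\gamma_x,\qquad s=a^2/m .
\end{gather*}
Our main result is
\begin{equation}
n_D=\frac{\sqrt{\gamma_x\gamma_y}}{2\pi}\,e^{-s}M(\beta s),
\label{main}
\end{equation}
where $M(z)={}_1F_1(-\frac12;1;-z)$. In the following precise
statements $t_*=\epsilon^{-1}\ln^2(1/\epsilon)$. The limits
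$\epsilon\to0$ hold in probability, uniformly over the stated sizes and
times. In (i) and (iii) they are also uniform over square-integrable
initial states.

(i) For $E\le E_c$, every initial state, every $L$, and all
$t\ge t_*$, the CDW is pinned: $\|\epsilon^{-1/2}\psi-u\|\to0$.
Equation~(\ref{main}) holds, with $s=0$.

(ii) For $E>E_c$, start from a wave $2\sqrt\epsilon\,a_0\cos x$ with
any fixed $a_0>0$, either alone or added to the background
$\sqrt\epsilon\,u$. A sliding wave of amplitude $a$ develops, and
Eq.~(\ref{main}) holds. This is true for every $L$ when
$t_*\le t\le\epsilon^{-2}/\ln^3(1/\epsilon)$, and for all $t\ge t_*$
when $L\le\epsilon^{-2/3}$. For comparison, the relaxation time of the
amplitude is of order $\epsilon^{-1}$ and its coherence length is of
order $\epsilon^{-1/2}$.

(iii) For every $E>0$, every initial state, every $L$, and all
$t\ge t_*$, the right side of Eq.~(\ref{main}) is a lower bound on
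$n_D$, with lower limits in its definition.

(iv) For every $D$, the function (\ref{main}) increases strictly from
zero on $0<E\le E_c$ and decreases strictly to zero on $E\ge E_c$. Its
slope jumps from positive to negative at $E_c$.

We begin the proof by going to the moving frame. Write
$\psi=\sqrt\epsilon\,\{u(x,y)+w(x-Et,y,t)\}$, and let $T=\epsilon t$
and $\nabla_X=\epsilon^{-1/2}\nabla$. Equation~(\ref{model}) becomes
\begin{equation}
\partial_Tw=-\epsilon^{-1}\Lop w+f(u+w),\quad f(z)=z-z^3,
\label{weq}
\end{equation}
where $u$ is now evaluated at $(x+Et,y)$. Because the cubic is
monotone, square-integrable data give a unique global solution that
obeys the energy identity \cite{lions}. With $\mu=1-3\sigma^2$,
\begin{gather*}
f(u+w)=\mu w-w^3-(g_0+g_1w+g_2w^2),\\
g_0=u^3-u,\quad g_1=3(u^2-\sigma^2),\quad g_2=3u .
\end{gather*}
The background thus lowers the growth rate from $1$ to $\mu$. The same
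shift is known for time-dependent additive noise \cite{stabil}. Here the
noise is quenched, and the drive controls the size of the shift.

The fields $g_j$ are not small, but they couple weakly to slowly
modulated waves. To measure this, let
$\hat h_k=\langle he^{-i\vec k\cdot\vec r}\rangle$ and define the dual
norms
\[
\|h\|_{\pm}^2=\sum_k(1+k^2/\epsilon)^{\pm1}|\hat h_k|^2 .
\]
For $E>0$ the function $S$ is bounded and smooth, with integrable
derivatives. By Poisson summation, the variance $\sigma_L^2$ of $u$ on
the square differs from $\sigma^2$ by $O(1/L)$. By Wick's theorem, the
spectra of $u^2-\sigma_L^2$ and $u^3-3\sigma_L^2u$ are convolutions of
$S$, bounded by $2\sigma_L^2\sup S$ and $6\sigma_L^4\sup S$. Hence
$\overline{|\hat g_{j,k}|^2}\le CL^{-2}$ for all $k$, and
$\overline{\|g_j\|^2}\le C$. Splitting the sum at $|\vec k|=1$ gives,
for integer $n$,
\[
\overline{\|g_je^{inx}\|_-^2}\le
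\frac{C}{L^2}\sum_{|\vec k|\le1}\frac{\epsilon}{\epsilon+k^2}+C\epsilon
\le C\epsilon\ln\frac1\epsilon .
\]
By Markov's inequality, with probability tending to one,
\begin{equation}
\|g_je^{inx}\|_-\le\eta\equiv\sqrt\epsilon\,\ln(1/\epsilon)
\label{good}
\end{equation}
for $j=0,1,2$ and $|n|\le3$. These norms are unchanged when $u$ is
translated, so a sample that satisfies Eq.~(\ref{good}) satisfies it at
all times. We restrict attention to such samples.

Next we construct an envelope $A$ that follows $w$ for all time. The
usual error bound for a Ginzburg-Landau approximation grows
exponentially, and one remedy is to restart the approximation
repeatedly \cite{schneider}. We instead feed the error back into the
envelope, an idea taken from data assimilation \cite{aot}. Write
$w_A=2\re(Ae^{ix})$ and $R=w-w_A$. Let $A$ start from a constant and
solve
\begin{gather}
\partial_TA=4\nabla_X^2A+\mu A-3|A|^2A+F,\label{env}\\
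F=2J\{\zeta\min(1,2/|\zeta|)\},\qquad \zeta=J(e^{-ix}R),\nonumber
\end{gather}
where $J$ is Gaussian smoothing, with symbol $e^{-k^2/8\epsilon}$. This
only defines $A$ and does not alter $\psi$.

The feedback obeys $|F|\le4$, its $X$ derivatives of each order are
uniformly bounded, and $\|F\|+\|\nabla_XF\|\le C\|R\|$. Since
$\mu\le1$, the maximum principle gives $|A|\le\max(2,|A(0)|)$.
Duhamel's formula on unit intervals of $T$ gains one derivative at a
time. It therefore bounds the first four $X$ derivatives of $A$ by a
constant, for all $T$ and $L$.

The error satisfies
\begin{align*}
\partial_TR={}&-\epsilon^{-1}\Lop R+f(u+w_A+R)-f(u+w_A)\\
&-w_F-Z,\\
Z={}&2\re\{e^{ix}(4i\sqrt\epsilon\,\partial_X^3
+\epsilon\,\partial_X^4)A+A^3e^{3ix}\}\\
&+g_0+g_1w_A+g_2w_A^2 .
\end{align*}
We multiply by $R$ and average. The linear term gives $-Q$, where
$Q=\epsilon^{-1}\langle R\Lop R\rangle$. The difference of the two
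values of $f$ gives at most $\|R\|^2-\frac14\|R\|_4^4$. For the other
two terms we use
\begin{equation}
\lambda(\vec k)\ge(|k_x|-1)^2+k_y^2=\min_\pm|\vec k\mp\hat x|^2 .
\label{symbol}
\end{equation}

Consider first the feedback. Since $|\hat R_k|=|\hat R_{-k}|$ and
$e^{-z}\ge1-z$, Eq.~(\ref{symbol}) implies
$2\|\zeta\|^2\ge\|R\|^2-Q/4$. Also $\|\zeta\|_4\le\|R\|_4$, and
$z\min(z,2)\ge z^2-z^4/27$ for $z\ge0$. Therefore
\begin{align*}
\langle Rw_F\rangle&=4\langle|\zeta|\min(|\zeta|,2)\rangle\\
&\ge2\|R\|^2-\tfrac12Q-\tfrac4{27}\|R\|_4^4 .
\end{align*}

For the residual $Z$, write $R=2\re(Be^{ix})$, where $Be^{ix}$ contains
the modes of $R$ with $k_x>0$ and half of each mode with $k_x=0$. By
Eq.~(\ref{symbol}), $\|B\|_+^2\le\|R\|^2+Q$. The derivative terms in $Z$
contribute at most $C\sqrt\epsilon\|R\|$ to $\langle ZR\rangle$. Up to
complex conjugation, every other term has the form
$\langle ge^{inx}PB\rangle$, where $P$ is a polynomial in $A$ and $A^*$.
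Either $g=g_j$ and $|n|\le3$, or $g=1$ and $n\in\{-2,4\}$. In both
cases $\|ge^{inx}\|_-\le\eta$. Since $A$ and $\nabla_XA$ are bounded,
$\|PB\|_+\le C\|B\|_+$. Thus
\[
|\langle ZR\rangle|\le C\eta(\|R\|^2+Q)^{1/2}
\le\tfrac12(\|R\|^2+Q)+C\eta^2 .
\]

Adding the four contributions, we obtain
\begin{equation}
\frac{d}{dT}\|R\|^2\le-\|R\|^2-\tfrac15\|R\|_4^4+C\eta^2 .
\label{key}
\end{equation}
As $\|R\|_4\ge\|R\|$, the quartic term brings $\|R\|$ below a constant
by $T=1$, whatever its initial value. Hence $\|R\|\le C\eta$ for all
$T\ge T_0=1+\ln(1/\epsilon)$. In the laboratory frame this reads
\begin{equation}
\epsilon^{-1/2}\psi=u+2\re\{Ae^{i(x-Et)}\}+R,\quad\|R\|\le C\eta .
\label{split}
\end{equation}

It remains to find $|A|$. For an arbitrary initial state take $A(0)=0$,
and let $p=(|A|-a)_+$. Where $p>0$ we have $\mu|A|-3|A|^3\le-3p^3$.
Multiply Eq.~(\ref{env}) by $pA^*/|A|$, take the real part, and
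average. The diffusion term is nonpositive, so for $T\ge T_0$ we find
$d\|p\|/dT\le-3\|p\|^3+C\eta$. Consequently
\begin{equation}
\|(|A|-a)_+\|\le C\eta^{1/3}+C(T-T_0)^{-1/2},
\label{upper}
\end{equation}
which tends to zero uniformly for $t\ge t_*$. For $E\le E_c$ we have
$a=0$, and this proves the pinning claimed in (i).

Now let $E>E_c$, so that $\mu=3a^2$, and take the initial state in
(ii). If it includes the background, choose $A(0)=a_0$, which gives
$R(0)=0$. Otherwise the background must first form. Compare $w$ with
$w_1=2a_0\cos x-e^{-t\Lop}u|_{t=0}$. Monotonicity of the cubic gives
\[
\frac{d}{dT}\|w-w_1\|\le\|w-w_1\|+\|f(u+w_1)\|,
\]
and the last term has a bounded disorder average. By
Eq.~(\ref{symbol}),
$\overline{\|e^{-t\Lop}u\|^2}\le C(t^{-1}+L^{-2})$. At
$t=\epsilon^{-2/3}$ the mean of $\|w-2a_0\cos x\|$ is therefore
$O(\epsilon^{1/3})$, and this norm is below $\epsilon^{3/10}$ with
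probability tending to one. We start $A$ from $a_0$ at that time and
count $T$ from there. In either case Eq.~(\ref{key}) gives
\begin{equation}
\|R\|^2\le\epsilon^{3/5}e^{-T}+C\eta^2 .
\label{Rsmall}
\end{equation}

The uniform solution $A_0(T)$ of Eq.~(\ref{env}) with $F=0$ and
$A_0(0)=a_0$ satisfies $|A_0-a|\le Ce^{-2\mu T}$. Since $|A|^2A$ is
monotone, both $\|A-A_0\|$ and $\|\nabla_XA\|$ obey
$dY/dT\le\mu Y+C\|R\|$. They are thus at most
$C\epsilon^{3/10}e^{\mu T}$. At the time $T_1$ defined by
$e^{\mu T_1}=\epsilon^{-1/10}$,
\begin{equation}
\|A-a\|+\|\nabla_XA\|\le C\epsilon^{1/5}.
\label{T1}
\end{equation}

For later times we use the energy
\[
\Hen=\langle2|\nabla_XA|^2+\tfrac34(|A|^2-a^2)^2\rangle ,
\]
which is at least $\frac34a^2\||A|-a\|^2$. Its gradient is
$G=-4\nabla_X^2A+3(|A|^2-a^2)A$, and $\partial_TA=-G+F$. Hence
\begin{equation}
d\Hen/dT\le-\tfrac12\|G\|^2+\tfrac12\|F\|^2 .
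\label{energy}
\end{equation}
Equations (\ref{Rsmall}) and (\ref{T1}) now give
$\Hen\le C\epsilon^{2/5}+C\eta^2T$ for $T\ge T_1$. Thus
$\||A|-a\|\to0$ on the first time interval in (ii), for every $L$.

For the second interval, let $\ell=\sqrt\epsilon L\le\epsilon^{-1/6}$,
so that $\ell^2\epsilon^{2/5}\to0$. Because $\nabla_XA$ is bounded, a
deviation of $A$ at one point persists over a disc of fixed size in
$X$. Equation~(\ref{T1}) therefore makes $A$ uniformly close to $a$ at
$T_1$. For the same reason, $|A|\ge a/2$ everywhere as long as
$\ell^2\Hen$ stays below a fixed small constant. During that time
$A=\alpha e^{i\theta}$ with $\alpha\ge a/2$, and $\theta$ is periodic
by continuity.

Pair $G$ with the test function
$\varphi=\{\alpha-a+2i\alpha(\theta-\langle\theta\rangle)\}e^{i\theta}$.
This gives
\begin{align*}
\re\langle G^*\varphi\rangle=\langle&4|\nabla_X\alpha|^2
+4\alpha(3\alpha-a)|\nabla_X\theta|^2\\
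&+3\alpha(\alpha+a)(\alpha-a)^2\rangle\ge\Hen .
\end{align*}
Poincar\'e's inequality gives $\|\varphi\|^2\le C\ell^2\Hen$, so
$\Hen\le C\ell^2\|G\|^2$. Inserting this in Eq.~(\ref{energy}), we find
\[
\Hen\le C\epsilon^{2/5}+C\eta^2\ell^2\le C\epsilon^{2/5}.
\]
Hence $\ell^2\Hen$ never reaches the fixed constant, and
$\||A|-a\|\to0$ uniformly for all $t\ge t_*$.

We can now count dislocations. Consider first the field
$\Psi_z=ze^{ix}+U$ in the infinite plane, with constant $z$. The
counting of such zeros is classical in the theory of speckle
\cite{speckle}. For a smooth Gaussian map of the plane to itself with a
nondegenerate one-point distribution, the zeros are almost surely
nondegenerate. Their mean density is the probability density of the map
at zero times the conditional mean of its absolute Jacobian (the Rice
formula \cite{aw}).

The spectrum of $U$ lies in $k_x>0$, so its law is invariant under phase
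rotations. Let $\Phi=e^{-i(1+q_0)x}\Psi_z$, which has the same zeros as
$\Psi_z$. By the choice of $q_0$ and the symmetry $k_y\to-k_y$, the
values of $\Phi$, $\partial_x\Phi$, and $\partial_y\Phi$ at a point are
independent complex Gaussians. Their variances are $m$, $m\gamma_x$,
and $m\gamma_y$, and their means have moduli $|z|$, $|q_0z|$, and $0$.
The probability density of $\Phi$ at zero is $e^{-|z|^2/m}/\pi m$. The
Jacobian is $\operatorname{Im}(\partial_x\Phi^*\partial_y\Phi)$, and
averaging its modulus over $\partial_y\Phi$ gives
$|\partial_x\Phi|\sqrt{m\gamma_y/\pi}$. Finally, the mean of the Rice
distribution is
\[
\overline{|\partial_x\Phi|}
=\tfrac12\sqrt{\pi m\gamma_x}\,M(\beta|z|^2/m).
\]
The density $n(|z|)$ of zeros of $\Psi_z$ is therefore the right side
of Eq.~(\ref{main}) with $s=|z|^2/m$.

Let $P_b(|z|)$ be the probability that $\Psi_z$ has a zero in a given
disc of radius $b$. We claim that the actual solution satisfies
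\begin{equation}
\pi b^2n_b=\langle P_b(|A|)\rangle+o(1),
\label{transfer}
\end{equation}
although $A$ depends on the disorder.

For a continuous function on the closed disc, let $d_1$ be its uniform
distance to the functions with a zero, and $d_0$ its distance to those
without one. The indicator of having a zero lies between the Lipschitz
functionals
\[
I^-_\delta=\min(1,d_0/\delta),\qquad I^+_\delta=(1-d_1/\delta)_+ .
\]
A nondegenerate zero has nonzero winding number and survives small
perturbations. Almost surely $\Psi_z$ has no zero on the boundary
circle. The disorder averages of $I^\pm_\delta(\Psi_z)$ thus tend
monotonically to $P_b$ from both sides as $\delta\to0$. It follows that
$P_b$ is continuous and, by Dini's theorem, that the convergence is
uniform for bounded $z$.

The field $e^{-ix}U$ is stationary and Gaussian with a spectral density,
so it is ergodic. Average $I^\pm_\delta(\Psi_z)$ over the centers of the
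disc in a box of side $N$. As $L\to\infty$ the periodic field converges
in law on the box to the planar one. As $N\to\infty$ afterwards, the
box average converges in mean to the disorder average. This holds
simultaneously for all $z$ in a bounded set, by the Lipschitz property
and a finite net of values of $z$.

On such a box, Eq.~(\ref{split}) and $|\nabla A|\le C\sqrt\epsilon$ give
\[
\Psi=\Psi_z+KR+O(N\sqrt\epsilon),
\]
where $z$ is the value of $Ae^{-iEt}$ at the center of the box. The
kernel of $K$ decays rapidly, so the maximum of $|KR|$ over a disc has
spatial average at most $C\|R\|$. Now average over the position of the
box, and let $\epsilon\to0$, $N\to\infty$, and $\delta\to0$ in that
order. This proves Eq.~(\ref{transfer}), with an error that is uniform
in time and in the initial state.

As $b$ decreases to zero, $P_b/\pi b^2$ increases to $n$. To see this,
assign each point to its nearest zero. The resulting cells are convex,
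so the fraction of the disc about a zero that lies in its own cell
increases to one. Since $\||A|-a\|\to0$ in cases (i) and (ii),
Eq.~(\ref{transfer}) yields Eq.~(\ref{main}).

For (iii), note that $M(0)=1$ and that
$M'(z)=\frac12\,{}_1F_1(\frac12;2;-z)$ lies in $(0,\frac12]$ for
$z\ge0$. We show below that $\beta=O(\Lambda^2)$, so $n(|z|)$ is
decreasing. By Dini's theorem, $P_b/\pi b^2\to n$ uniformly on $[0,a]$.
Equations (\ref{upper}) and (\ref{transfer}) then give $n_D\ge n(a)$.

We turn to the shape of the curve. Let a dot denote $E\,d/dE$, and put
$\omega=\lambda^2/(E^2k_x^2+\lambda^2)$. Then $\dot S=-2(1-\omega)S$, so
\begin{equation}
\nu\equiv-\frac{\dot m}{m}=2[1-\omega],\quad
E\frac{d[h]}{dE}=2[h\omega]-2[h][\omega]
\label{flow}
\end{equation}
for any fixed $h$. Inside the window,
$\lambda=4q^2\{1+O(q)\}$ and $k_x=1+O(q)$. Up to factors $1+O(q)$ that
are uniform in $E$, we may therefore replace $S$ by $D/(E^2+16q^4)$ and
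$\omega$ by $\omega_0=16q^4/(E^2+16q^4)$. Denote averages with this
radial spectrum by $[\cdots]_0$.

Both $q^2$ and $\omega_0$ increase strictly with $q$, so Chebyshev's
association inequality gives
\[
\Gamma\equiv\frac{[q^2\omega_0]_0}{[q^2]_0[\omega_0]_0}>1 .
\]
This ratio is a continuous function of $E/\Lambda^2$ alone. As
$E/\Lambda^2\to0$ it tends to $2$, because $[\omega_0]_0\to\frac12$ and
$[q^2\omega_0]_0/[q^2]_0\to1$. As $E/\Lambda^2\to\infty$ it tends to
$[q^6]/([q^2][q^4])$ computed with the weight $\hat K^2$, which again
exceeds $1$. Hence $\inf\Gamma>1$. In the same way $[1-\omega_0]_0$ has
limits $\frac12$ and $1$, so $\nu$ is bounded away from zero for small
$\Lambda$.

Odd functions have zero radial average. Thus $q_0=O([q^2])$ and
$[q_x\omega]=O([q^2\omega])$, while both $\gamma_x$ and $\gamma_y$ equal
$\frac12[q^2]_0\{1+O(\Lambda)\}$. The dependence of $q_0$ on $E$ does not
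contribute to $\dot\gamma_x$. For $j=x,y$, Eq.~(\ref{flow}) gives
\begin{equation}
2[\omega]\{\Gamma(1-O(\Lambda))-1\}\le\dot\gamma_j/\gamma_j\le\nu .
\label{gammas}
\end{equation}
It also gives $\dot q_0=O([q^2])$, so $\beta$ and $\dot\beta$ are
$O(\Lambda^2)$. All these bounds are uniform in $E$ and independent of
$D$. For small $\Lambda$ the left side of Eq.~(\ref{gammas}) is
positive. This proves that $\dot n_D>0$ up to and including $E_c^-$.

Above threshold, the window and its mirror image are disjoint, so
\[
E\frac{d(a^2)}{dE}=2\int_k(1-\omega)S\ge2\nu m .
\]
Hence $\dot s\ge\nu(2+s)$. Using Eq.~(\ref{gammas}) and
$0<M'/M\le\frac12$, we find for small $\Lambda$
\begin{align*}
\frac{\dot n_D}{n_D}&\le\nu-\Bigl(1-\frac\beta2\Bigr)\nu(2+s)
+\frac{|\dot\beta|s}{2}\\
&\le-\tfrac12\nu(1+s)<0 .
\end{align*}
This proves the strict decrease and the cusp.

The two ends of the curve complete the proof of (iv). For $E\to0$ the
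radial integrals give
\[
m\simeq\frac{D}{32E},\quad\sigma^2\simeq2m,\quad
m\gamma_j\simeq\frac{D}{128\pi}\ln\frac1E ,
\]
and $\beta\to0$. The pinned branch therefore starts as
\begin{equation}
n_D\simeq\frac{E\ln(1/E)}{8\pi^2}.
\end{equation}
For $E\to\infty$ the $\gamma_j$ tend to positive constants,
$a^2\to\frac13$, and $m\simeq D\kappa/E^2$, where
$\kappa=\int_k\hat K^2/k_x^2$. Hence
\begin{equation}
\ln n_D\simeq-\frac{E^2}{3D\kappa}.
\label{tail}
\end{equation}
This is the form proposed in Ref.~\cite{kheg}. Its coefficient depends
on the window used to identify dislocations.

The peak has a universal shape when $D$ is small. The same integrals
give $E_c\simeq3D/16$ and, at fixed $E/E_c$, $s\to2(E/E_c-1)_+$. As
$D\to0$,
\begin{equation}
\frac{n_D(E)}{n_D(E_c)}\to\frac{E}{E_c}
\exp\Bigl\{-2\Bigl(\frac{E}{E_c}-1\Bigr)_+\Bigr\},
\label{universal}
\end{equation}
independently of the window. The decay after the peak is thus a simple
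exponential, and Eq.~(\ref{tail}) takes over only at much larger drives.
Equation~(\ref{universal}) has the activated form suggested by the
shaking temperature of Koshelev and Vinokur \cite{kv}, which is
proportional to $1/E$.

The rise and the fall have different causes. Below threshold the drive
broadens the spectrum of the background, whose half width is
$\sqrt E/2$ for small $E$, and so crowds its zeros together. Above
threshold the sliding wave adds sharp peaks of weight $a^2$ at
$\pm\hat x$. Zeros then survive only where the background is strong
enough to cancel the wave. This broadening followed by sharpening is the
behavior of the structure factor found in Ref.~\cite{kheg}.

Equation~(\ref{split}) also determines the transport in case (ii). At a
fixed point of the sample, $A$ changes by $O(\sqrt\epsilon)$ during one
period $2\pi/E$. By Eq.~(\ref{weq}), the modulus of the time derivative
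of $KR$ at that point has spatial average at most
\[
C\|R\|+C\epsilon(1+\|u\|_3^3+\|R\|_4^4).
\]
By Eq.~(\ref{key}), its integral over a period tends to zero. Outside a
vanishing fraction of the area, $\Psi$ therefore traces a circle of
radius $a$ about the static value $U(\vec r)$, up to an error $o(1)$.
Its phase makes one turn per period where $|U|<a$, and none where
$|U|>a$. The dislocations travel along the contours $|U|=a$ between the
sliding and pinned regions.

Since $|U|^2$ is exponentially distributed with mean $m$, the ergodic
argument above shows that the sliding fraction is $1-e^{-s}$. The mean
drift velocity of the limiting state is
\begin{equation}
v=E\,(1-e^{-s}),
\end{equation}
which vanishes linearly at $E_c$. There is no switching in this limit.
By (i), sliding cannot persist below $E_c$. By (ii), a seed of any fixed
relative amplitude destabilizes the pinned background above it. This
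agrees with the absence of significant hysteresis for dense impurities
in Ref.~\cite{kheg}.

The scope of these results is limited in three ways. First, our limit
has $\epsilon\ll E$. It excludes $E=0$ and the phase-only regime, and
the simulations of Ref.~\cite{kheg}, with $\epsilon\ge0.1$ and
$E\le0.2$, can be compared only qualitatively. We expect rare regions to
round the cusp at finite $\epsilon$. Second, we control the modulus of
the sliding wave and make no claim of long-range phase order, which is
not expected in two dimensions \cite{bf}. Beyond the sizes and times in
(ii), we prove only the lower bound (iii) for the sliding state. Third,
the switching caused by dilute strong impurities is not treated.

In conclusion, we have derived the dislocation density of a driven
two-dimensional CDW near the Peierls transition directly from its
equation of motion. It has a single maximum, located exactly at the
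depinning threshold, and it stays positive at every finite nonzero
drive whatever the history of the sample. For a small threshold, both
its shape and the velocity-drive curve are fixed by $E_c$ alone, so they
can be tested without further fitting.

\end{document}
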